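\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lm}{\mathbin{\lfloor\!\lfloor}}
\newcommand{\mg}{\mathbin{\|}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\probe}{\rightsquigarrow}
\newcommand{\Mil}{\mathsf{Mil}}
\newcommand{\RSP}{\mathrm{RSP}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\yes}{\mathit{yes}}
\newcommand{\no}{\mathit{no}}
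\newcommand{\zero}{\mathbf{0}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}

\title{Regular Expressions with Interleaving Have\\
No Milner-Style Axiomatization Modulo Bisimilarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milner proposed to axiomatize bisimilarity of regular expressions by finitely many
equations and a rule for solving one fixed-point equation. Grabmayer proved this
system complete. We ask whether a system of this kind exists once the expressions
may also use interleaving.

We show that none does. Take any finite set of sound axiom schemes, which may use the
left merge. Add all sound equations without action constants. Add the rule that
guarded systems with at most $n$ unknowns have unique solutions, where the unknowns
may occur in arbitrary guarded contexts. For every $n$ the resulting system is
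incomplete, already for equations over six actions. Moreover, there are valid
equations of size $O(p)$ that cannot be derived from these axioms without a system of
at least $2^p-1$ unknowns. The bound is tight up to the constant in the exponent. The
proof uses an invariant that records whether two actions are infinitely often
concurrent along certain infinite runs.
\end{abstract}

\section{Introduction}

Milner \cite{Mil84} gave regular expressions a semantics as finite process graphs, and
called them \emph{star expressions} in this role. To axiomatize bisimilarity of these
graphs he adapted a system of Salomaa \cite{Sal66}. His system $\Mil$ consists of a
finite list $\Mil^-$ of equations and the rule
\[
  \frac{e=f\cdot e+g}{e=f^*\cdot g}\;\RSP^*
  \qquad\text{(if $f$ cannot terminate immediately).}
\]
Completeness of $\Mil$ stayed open for almost four decades. The obstacle is that a
finite system of recursion equations need not be solvable by star expressions, so its
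unknowns cannot be eliminated one at a time. With a rule that asserts uniqueness of
solutions for guarded systems of any size, completeness is easy. Milner's problem
therefore asks whether one unknown is as good as arbitrarily many. Grabmayer
\cite{Gra23} showed that $\RSP^*$ has exactly the power of cyclic proofs whose graphs
have a layered loop structure, called LLEE. The problem was solved positively by
Grabmayer and Fokkink \cite{GF20} for $1$-free expressions, and by Grabmayer
\cite{Gra22} in general.

These results concern sequential processes. The first step towards concurrency is to
add two operations of process algebra \cite{BK84}:
\begin{itemize}
\item the \emph{interleaving} $e\mg f$ performs the steps of $e$ and $f$ in any order,
  and can terminate when both can;
\item the auxiliary \emph{left merge} $e\lm f$ does the same, but begins with a step
  of $e$.
\end{itemize}
Bergstra, Bethke, and Ponse \cite{BBP94} combined these operations with iteration.
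Baeten, Luttik, Muller, and van Tilburg \cite{BLMT16} showed that interleaving makes
regular expressions strictly more expressive modulo bisimilarity. The process graphs
are still finite, and uniqueness for systems of any size still gives a complete
calculus. So Milner's question arises again: \emph{is one unknown enough, or at least
a bounded number of them?}

We show that the answer is negative for every choice of finitely many sound axiom
schemes. We allow a rule $\RSP_n$ that is much more liberal than Milner's. It asserts
uniqueness for all guarded systems with at most $n$ unknowns, including systems in
which unknowns occur under a star or in a parallel component. Our results are the
following (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
\begin{itemize}[label=$\triangleright$]
\item No set of sound axioms of bounded size is complete together with $\RSP_n$, for
  any $n$. Adding all sound equations without action constants does not help.
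\item Over such axioms, the number of unknowns that is needed grows exponentially with
  the size of the equation to be proved. Exponentially many unknowns suffice for a
  suitable finite set of schemes.
\end{itemize}

The equations that resist derivation have the form
\begin{equation}\label{eq:main}
  Q\mg(C\cdot(\scc\cdot U))\;=\;(Q\mg C)\cdot(\scc\cdot U).
\end{equation}
Here $C$ is a cyclic clock, the process $Q$ can terminate in every state, and $U$ can
perform all actions of $Q$ forever. On the right, the action $\scc$ discards $Q$. On
the left, $Q$ survives $\scc$, but it is then hidden by $U$. So the two sides are
bisimilar, although the actions of $Q$ are concurrent with $\scc$ only on the left.

Derivations can change concurrency, as $a\mg b=a\cdot b+b\cdot a$ shows. We prove that
they cannot change it \emph{infinitely often along a run that tours the graph of
\eqref{eq:main}}. A small axiom cannot do so, because some of the actions of $Q$ must
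come from the values of its variables, and a sound axiom preserves the concurrency of
those. A fixed-point rule can do so only if the run passes through its unknowns
infinitely often. We show that this takes a separate unknown for every non-initial
state of the clock.

\paragraph{Related and previous work.}
Two classical results exclude finite \emph{purely equational} axiomatizations. Moller
\cite{Mol90} proved this for interleaving without the left merge, and Sewell
\cite{Sew97} for star expressions. The left merge removes the first obstacle, and by
\cite{Gra22} the rule $\RSP^*$ removes the second. Our theorem holds in the presence
of both. We know of no earlier incompleteness result that covers this combination.

Two ideas in our proof have a history. That concurrency becomes visible when an action
is refined is well known \cite{CDP87,AH93}. That iteration cannot express loops with
several different exits underlies the inexpressibility results in
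\cite{Mil84,AF97,BLMT16}, and Lemma~\ref{lem:seq}(i) is an observation of this kind.
The new ingredient is an invariant of infinite runs that is preserved by both the
axioms and the fixed-point rules.

\paragraph{Relation with the completeness proof of Milner's system.}
We do not use the results of \cite{Gra22,Gra23} for our theorem. It shows that the
reduction of arbitrary cyclic proofs to a fixed-point rule with one unknown, which
those papers establish for star expressions, does not survive the addition of
interleaving (see Remark~\ref{rem:coind}).

\paragraph{Overview.}
Section~\ref{sec:prelim} defines the semantics and the proof systems, and
Section~\ref{sec:complete} gives the easy completeness results.
Section~\ref{sec:graph} defines the equations \eqref{eq:main} and studies how their
process graph can be factored. Section~\ref{sec:runs} introduces the runs on which the
invariant is based. Section~\ref{sec:invariant} shows that derivations preserve the
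invariant and proves the main theorem.

\section{Process semantics with interleaving, and fixed-point proof systems}
\label{sec:prelim}

We fix an infinite set $A$ of actions, ranged over by $\ell$.

\begin{defi}[terms and expressions]
\emph{Terms} are given by the grammar
\[
  t::=x\mid 0\mid 1\mid \ell\mid t+t\mid t\cdot t\mid t^*\mid t\mg t\mid t\lm t ,
\]
where $x$ ranges over variables. The size $|t|$ is the number of nodes in the syntax
tree of $t$. An \emph{expression} is a term without variables. A substitution $\sigma$
maps variables to expressions, and $t[\sigma]$ is the resulting instance of $t$.
\end{defi}

\begin{defi}[process semantics]\label{def:sem}
Termination $\dn$ and transitions are the least relations with the following
properties. We have $1\dn$ and $(e^*)\dn$. If $e\dn$ or $f\dn$, then $(e+f)\dn$. If
both $e\dn$ and $f\dn$, then $(e\cdot f)\dn$ and $(e\mg f)\dn$. We have
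$\ell\step{\ell}1$. Finally, $e\step{\ell}e'$ implies
\begin{gather*}
  e+f\step{\ell}e',\qquad f+e\step{\ell}e',\qquad e\cdot f\step{\ell}e'\cdot f,\qquad
  f\cdot e\step{\ell}e'\ \text{ if } f\dn,\\
  e^*\step{\ell}e'\cdot e^*,\qquad e\mg f\step{\ell}e'\mg f,\qquad
  f\mg e\step{\ell}f\mg e',\qquad e\lm f\step{\ell}e'\mg f .
\end{gather*}
We say that these transitions are \emph{made by} $e$.
\end{defi}

An expression \emph{enables} $\ell$ if it has an $\ell$-transition. Its
\emph{derivatives} are the expressions reachable from it, including itself. By
induction, $e$ has at most $2^{|e|}$ derivatives. \emph{Bisimilarity} $\sim$ is the
largest symmetric relation such that $e\sim f$ and $e\dn$ imply $f\dn$, and such that
$e\sim f$ and $e\step{\ell}e'$ imply $f\step{\ell}f'$ for some $f'\sim e'$. We also
use it for vertices of other process graphs. It is a congruence. Modulo $\sim$,
product is associative, interleaving is commutative, and $1$ is neutral for both.

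Two paths are \emph{similar} if they have the same labels and their corresponding
states are bisimilar. If $e\sim f$, then every finite or infinite path from $e$ is
similar to a path from $f$.

\begin{defi}[axioms]
An \emph{axiom} is an equation $t=t'$ between terms, possibly with side conditions
that require some variables to terminate and others not to. Its size is
$\max(|t|,|t'|)$. Its \emph{instances} are the equations $t[\sigma]=t'[\sigma]$ in
which $\sigma$ meets the side conditions. It is \emph{sound} if the two sides of each
instance are bisimilar.
\end{defi}

A scheme such as $(\ell\cdot x)\lm x'=\ell\cdot(x\mg x')$, in which $\ell$ ranges over
actions, stands for infinitely many axioms of one size. So every finite set of schemes
is a set of axioms of bounded size.

\begin{defi}[guarded terms, the rule $\RSP_n$]
The \emph{guarded} terms are generated as follows. The terms $0$, $1$, and $\ell$ are
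guarded. If $t$ and $t'$ are guarded, then so are $t+t'$, $t\cdot t'$, $t^*$, and
$t\mg t'$. If $t$ is guarded and $t'$ is arbitrary, then $t\lm t'$ is guarded, and so
is $t\cdot t'$ provided that no instance of $t$ terminates.

The rule $\RSP_n$ has, for all $n'\le n$ and all guarded terms $t_1,\dots,t_{n'}$ in
the \emph{unknowns} $x_1,\dots,x_{n'}$, the instances
\[
  \frac{\{\,e_j=t_j(e_1,\dots,e_{n'})\qquad f_j=t_j(f_1,\dots,f_{n'})\,\}_{j=1,\dots,n'}}
       {e_1=f_1}\,.
\]
For a set $\E$ of axioms, the system $\E+\RSP_n$ derives equations between expressions
from instances of $\E$ by equational logic and $\RSP_n$. A system is \emph{complete}
if it derives $e=f$ whenever $e\sim f$.
\end{defi}

All expressions are guarded. Hence $\RSP_n$ includes the rule USP of \cite{Gra23} for
linear systems $x_i=\sum_j f_{ij}\cdot x_j+g_i$ with at most $n$ unknowns and
non-terminating coefficients $f_{ij}$. Since $\Mil^-$ derives
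$f^*\cdot g=f\cdot(f^*\cdot g)+g$, Milner's rule is derivable in $\Mil^-+\RSP_1$.

\begin{lem}\label{lem:sound}
If $e_j\sim t_j(\vec e\,)$ and $f_j\sim t_j(\vec f\,)$ for all $j$, and all $t_j$ are
guarded, then $e_j\sim f_j$ for all $j$.
\end{lem}
\begin{proof}
Let $\sim_0$ relate all expressions. Let $e\sim_{k+1}f$ mean that $e$ and $f$ agree on
termination and match each other's transitions up to $\sim_k$. All operations preserve
$\sim_k$. By induction on its generation, a guarded term maps $\sim_k$-related
substitutions to $\sim_{k+1}$-related instances. So $e_j\sim_k f_j$ for all $k$, and
finite branching gives $e_j\sim f_j$.
\end{proof}

\section{Completeness with unboundedly many unknowns}\label{sec:complete}

Before turning to the lower bound, we record what can be achieved. The first argument
is the standard one, see \cite{Mil84} and \cite[Section~5]{Gra23}.

Milner's equations $\Mil^-$ say that $+$ is associative, commutative, and idempotent
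with unit $0$, that $\cdot$ is associative with unit $1$, and that
\[
  (x+x')\cdot x''=x\cdot x''+x'\cdot x'',\qquad 0\cdot x=0,\qquad
  x^*=1+x\cdot x^*,\qquad x^*=(1+x)^*.
\]
Let $\E_0$ extend $\Mil^-$ by the following sound schemes:
\begin{gather*}
  0\lm x=0,\qquad 1\lm x=0,\qquad (\ell\cdot x)\lm x'=\ell\cdot(x\mg x'),\\
  (x+x')\lm x''=x\lm x''+x'\lm x'',\qquad x\mg x'=x'\mg x,\qquad
  x\mg x'=\tau+x\lm x'+x'\lm x .
\end{gather*}
The last one abbreviates axioms with side conditions: $\tau$ is $1$ if $x$ and $x'$
both terminate, and $0$ otherwise.

\begin{prop}\label{prop:upper}
If $e\sim f$, then $e=f$ is derivable in $\E_0+\RSP_n$ for $n=2^{|e|+|f|}$.
\end{prop}
\begin{proof}
Let $\tau_g$ be $1$ if $g\dn$, and $0$ otherwise. By induction on $g$, the axioms
$\E_0$ derive
\begin{equation}\label{eq:hnf}
  g=\tau_g+\sum\nolimits_{g\step{\ell}g'}\ell\cdot g' .
\end{equation}
For sums, products, and merges this follows by inserting the equations for the
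arguments and distributing. For a star, let $\bar g$ be the sum on the right of
\eqref{eq:hnf} without $\tau_g$. Then $g^*=\bar g^*=1+\bar g\cdot g^*$ is derivable,
and we distribute.

Take an unknown $x_{g,h}$ for each bisimilar pair of a derivative $g$ of $e$ and a
derivative $h$ of $f$, with the equation
\begin{equation}\label{eq:linear}
  x_{g,h}=\tau_g+\sum\{\,\ell\cdot x_{g',h'}\mid
     g\step{\ell}g',\ h\step{\ell}h',\ g'\sim h'\,\}.
\end{equation}
By \eqref{eq:hnf} and the laws for $+$, both $x_{g,h}\mapsto g$ and $x_{g,h}\mapsto h$
provably solve this guarded system. So $\RSP_n$ yields $e=f$.
\end{proof}

The number of unknowns can be traded against a larger signature. For actions $s$ and
$\ell$, let $\langle s/\ell\rangle e$ never terminate and have a transition
$\langle s/\ell\rangle e\step{\ell}e'$ for each $e\step{s}e'$. Declare
$\langle s/\ell\rangle t$ guarded if $t$ is. Let $\E_1$ extend $\E_0$ by the schemes
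saying that $\langle s/\ell\rangle$ distributes over $+$, maps $s\cdot x$ to
$\ell\cdot x$, and maps $0$, $1$, and $s'\cdot x$ for $s'\ne s$ to $0$.

\begin{prop}\label{prop:aux}
In the signature extended by the operators $\langle s/\ell\rangle$, the system
$\E_1+\RSP_1$ is complete.
\end{prop}
\begin{proof}
Equation \eqref{eq:hnf} remains derivable. Write the system \eqref{eq:linear} as
$x_i=\tau_i+\sum_{(\ell,j)\in J_i}\ell\cdot x_j$, and let $(e_i)$ and $(f_i)$ be its
two solutions. Choose distinct actions $s_i$, and put $\hat e=\sum_i s_i\cdot e_i$ and
$\hat f=\sum_i s_i\cdot f_i$. Then $\langle s_j/\ell\rangle\hat e=\ell\cdot e_j$ is
derivable, and likewise for $\hat f$. So $\hat e$ and $\hat f$ provably solve the
guarded equation
$x=\sum_i s_i\cdot(\tau_i+\sum_{(\ell,j)\in J_i}\langle s_j/\ell\rangle x)$. By
$\RSP_1$ we get $\hat e=\hat f$, hence $\ell\cdot e_j=\ell\cdot f_j$ for all $\ell$
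and $j$, and hence $e_i=f_i$.
\end{proof}

From now on we work in the signature of Section~\ref{sec:prelim}.

\section{A valid equation, and the factors of its process graph}\label{sec:graph}

In this section we define the equation \eqref{eq:main}. We then show that its process
graph can be written as a product or as an interleaving only in very restricted ways.

Fix numbers $p,M,N\ge1$ and distinct actions $\sa_0,\dots,\sa_p,\sbb,\scc,\sd,\sr$. We
call $\sa_0,\dots,\sa_p$ the \emph{clock actions}. With $P_0=1$ and
$P_{i+1}=1+\sbb\cdot P_i$, put
\begin{gather*}
  Q=\Bigl(\sr\cdot\bigl(1+\textstyle\sum_{i<N}\sd\cdot P_i\bigr)\Bigr)^*,\qquad
  C=\bigl((\sa_1^M\mg\cdots\mg\sa_p^M)\cdot\sa_0\bigr)^*,\qquad
  U=(\sbb+\sd+\sr)^*,\\
  L=Q\mg(C\cdot(\scc\cdot U)),\qquad R=(Q\mg C)\cdot(\scc\cdot U).
\end{gather*}
Here $\sa_j^M$ is the product of $M$ copies of $\sa_j$.

Modulo $\sim$, the derivatives of $Q$ are the \emph{modes} $\top,0,\dots,N-1$, and $Q$
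is mode $0$. All modes terminate. Their transitions are
\[
  q\step{\sr}\top\ \text{ for every mode } q,\qquad
  \top\step{\sd}i\ \text{ for } i<N,\qquad i+1\step{\sbb}i\ \text{ for } i+1<N .
\]
Modulo $\sim$, the derivatives of $C$ are the \emph{phases} $k\in\{0,\dots,M\}^p$, and
$C$ is the phase $\zero=(0,\dots,0)$. Only $\zero$ terminates. For $j\ge1$, the action
$\sa_j$ increments $k_j$ if $k_j<M$. The action $\sa_0$ leads from $(M,\dots,M)$ to
$\zero$.

\begin{defi}[the graph $\B$]
The process graph $\B$ has an \emph{inner vertex} $(q,k)$ for each mode $q$ and phase
$k$, and one further vertex $u$. Only $u$ terminates. At an inner vertex, the mode and
the phase move independently by the transitions above. In addition,
$(q,\zero)\step{\scc}u$ for all $q$, and $u\step{\ell}u$ for
$\ell\in\{\sbb,\sd,\sr\}$.
\end{defi}

\begin{lem}\label{lem:valid}
$L\sim(0,\zero)\sim R$.
\end{lem}
\begin{proof}
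Before $\scc$ is performed, the derivatives of both expressions follow the modes and
phases, and they do not terminate. In both, $\scc$ is enabled exactly in phase
$\zero$. For $R$ this uses that all modes terminate. After $\scc$, every derivative of
either expression terminates and enables exactly $\sbb$, $\sd$, and $\sr$. So it is
bisimilar to $u$.
\end{proof}

Distinct vertices of $\B$ are not bisimilar. Indeed, $M-k_j$ is the largest number of
consecutive $\sa_j$-steps from $(q,k)$, and $q$ is determined by whether $\sd$ is
enabled and by the largest number of consecutive $\sbb$-steps. Call an expression
\emph{inner} if it is bisimilar to an inner vertex. We may then speak of its vertex,
its mode, and its phase. Every transition from an inner expression with a label other
than $\scc$ leads to an inner expression. We need two more properties of $\B$.
\begin{enumerate}[label=(B\arabic*)]
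\item\label{B1} A transition into an inner vertex, labeled by a clock action or by
  $\sd$, is determined by its label and its target.
\item\label{B2} From every inner vertex there are two paths to $u$ that have only
  their endpoints in common.
\end{enumerate}
For \ref{B2}, one path runs the clock to $\zero$ and performs $\scc$. The other first
moves to a different mode and then does the same.

\begin{defi}[passive expressions]
An expression is \emph{passive} if it has no transition to an inner expression that is
labeled by a clock action or by $\sd$.
\end{defi}

\begin{lem}[sequential factors]\label{lem:seq}
Let $g\cdot z$ be inner, with vertex $(q,k)$.
\begin{enumerate}[label=(\roman*)]
\item If $z$ is not passive, then $(q,k)$ is determined by $z$ alone.
\item If $z$ is passive, then all clock transitions and $\sd$-transitions of $g\cdot z$
  are made by $g$. Moreover, $k=\zero$ if and only if $g$ terminates or enables $\scc$.
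\item If $z$ is passive, then $k$ is determined by $g$ alone.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix a transition $z\step{\ell}z'$ that shows that $z$ is not passive. Take any path
from $(q,k)$ to $u$, and a similar path from $g\cdot z$. The latter meets an expression
$g'\cdot z$ with $g'\dn$. This happens just before the first step made by $z$. If there
is no such step, it happens at the end, because $u\dn$. The expression $g'\cdot z$ has
an $\ell$-transition to $z'$. So it is bisimilar to the vertex $v$ that has an
$\ell$-transition to the vertex of $z'$. This $v$ is inner, and it is unique by
\ref{B1}. Thus $v$ lies on every path from $(q,k)$ to $u$, and \ref{B2} gives
$v=(q,k)$.

(ii) The transitions in question lead to inner expressions, so $z$ cannot make them. If
$k=\zero$, then $g\cdot z$ enables $\scc$, so $g$ terminates or enables $\scc$. If $g$
enables $\scc$, then $k=\zero$. It remains to exclude that $g\dn$ and $k\neq\zero$. In
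that case $z$ does not enable $\scc$. Run the clock to $\zero$ and perform $\scc$. All
these steps are made by the left factor, so we reach some $g'\cdot z\sim u$. Then
$z\dn$, and hence $(g\cdot z)\dn$. But inner expressions do not terminate.

(iii) By (ii), $M-k_j$ is the largest number of consecutive $\sa_j$-steps from $g$.
\end{proof}

\begin{lem}[parallel factors]\label{lem:par}
Let $z$ be passive and let $(y\mg g)\cdot z$ be inner. After exchanging $y$ and $g$ if
necessary, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $y\sim1$.
\item No derivative of $y$ enables $\scc$ or a clock action, and no expression
  reachable from $g$ without $\scc$-steps enables $\sd$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ and $G$ be the sets of expressions reachable without $\scc$-steps from $y$ and
from $g$, respectively. For all $y'\in Y$ and $g'\in G$, the expression
$(y'\mg g')\cdot z$ is inner. So $y'$ or $g'$ enables a clock action, by
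Lemma~\ref{lem:seq}(ii). It follows that in one of the two sets, say $G$, every member
enables a clock action.

Fix $y'\in Y$ and let $g$ perform clock steps forever. The whole expression then passes
through the phases $\zero$ and $(M,\dots,M)$. The action $\sa_0$ is disabled in the
first, and $\scc,\sa_1,\dots,\sa_p$ are disabled in the second. So $y'$ enables none of
these actions. In particular, $Y$ contains all derivatives of $y$.

Suppose that $y$ has no transitions. Choose $g'\in G$ such that $(y\mg g')\cdot z$ has
phase $\zero$, and perform $\scc$. If this step is made by $z$, then $y\dn$. Otherwise
it leads to some $(y\mg g'')\cdot z\sim u$, and again $y\dn$. So (a) holds.

Now suppose that $y\step{\ell}y'$, where necessarily $\ell\in\{\sbb,\sd,\sr\}$. Assume,
contrary to (b), that $g'\step{\sd}g''$ with $g'\in G$. Then $(y\mg g')\cdot z$ has
mode $\top$, which excludes $\ell=\sbb$. Also $(y\mg g'')\cdot z$ has a mode other than
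$\top$, which excludes $\ell=\sd$. So $\ell=\sr$. But then $(y'\mg g'')\cdot z$ is both
an $\sr$-successor and a $\sd$-successor of inner expressions. The first forces its
mode to be $\top$, and the second forbids this.
\end{proof}

\section{Special runs, and their localization in terms}\label{sec:runs}

We now define the invariant. It has two ingredients: a test for whether $\sd$ is
concurrent with $\scc$, and a class of infinite runs along which this test is applied.

\begin{defi}[probes and verdicts]
The \emph{probe} relation $\probe$ is generated by the single axiom $\sd\probe0$ and
the transition rules of Definition~\ref{def:sem} for the five operations, with $\probe$
in the place of $\step{\ell}$. The \emph{verdict} $V(e)\subseteq\{\yes,\no\}$ contains
$\yes$ if $e\probe e'$ for some $e'$ that enables $\scc$. It contains $\no$ if
$e\probe e'$ for some $e'$ that does not.
\end{defi}

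A probe starts a $\sd$-step that never finishes. The following facts hold by induction
on $e$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $e\probe e'$, then $e'$ does not terminate.
\item\label{P2} If $e\probe e'$, then $e\step{\sd}e''$ for some $e''$ that enables
  every action that $e'$ enables.
\item\label{P3} If $e$ enables $\sd$, then $e\probe e'$ for some $e'$.
\end{enumerate}

\begin{exa}
We have $V(\sd\mg\scc)=\{\yes\}$ and $V(\sd\cdot\scc+\scc\cdot\sd)=\{\no\}$, although
the two expressions are bisimilar.
\end{exa}

\begin{defi}[tours, special runs, concurrent runs]
A \emph{tour} is an infinite path of inner vertices of $\B$ such that
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} consecutive vertices are distinct;
\item\label{T2} every step from a vertex of phase $\zero$ is a clock step;
\item\label{T3} the vertex $(\top,\zero)$ occurs infinitely often;
\item\label{T4} for each $k\ne\zero$ there are arbitrarily long segments that stay in
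  phase $k$.
\end{enumerate}
A \emph{run} of $e$ is an infinite path $\rho$ of the form
$e=e_0\step{\ell_0}e_1\step{\ell_1}\cdots$. For an expression $z$ and $T\ge1$, it is
\emph{$(z,T)$-special} if $e_T\cdot z\step{\ell_T}e_{T+1}\cdot z\step{\ell_{T+1}}\cdots$
is similar to a tour. It is \emph{special} if this holds for some $z$ and $T$. A run is
\emph{concurrent} if $\yes\in V(e_i)$ for infinitely many $i$. Two runs have the
\emph{same type} if both or neither are concurrent.
\end{defi}

Tours from $(\top,\zero)$ exist. Go around the clock forever in mode $\top$, so that
every phase is visited infinitely often, and in round $i$ perform $(\sd\sr)^i$ at each
non-zero phase. Every suffix of a tour is a tour. A run that is similar to a
$(z,T)$-special run is $(z,T)$-special. For a $(z,T)$-special run, $z$ is passive by
Lemma~\ref{lem:seq}(i) and \ref{T1}.

\begin{defi}[the invariant]
We write $e\equiv f$ if $e\sim f$ and every special concurrent run of either expression
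is similar to a concurrent run of the other.
\end{defi}

This is an equivalence relation, and it separates the two sides of \eqref{eq:main}.

\begin{lem}\label{lem:separate}
$L\not\equiv R$.
\end{lem}
\begin{proof}
Let $L$ perform $\sr$ and then follow a tour from $(\top,\zero)$. This run is
$(1,1)$-special. Whenever it is at $(\top,\zero)$, the left component enables $\sd$ and
the right component enables $\scc$. So it is concurrent, by \ref{P3} and \ref{T3}. A
derivative of $R$ is either a derivative of $U$, or has the form
$g\cdot(\scc\cdot U)$, or has the form $1\cdot U$. Here $\scc$ does not occur in $U$ or
$g$. By \ref{P1}, no verdict of such an expression contains $\yes$. So $R$ has no
concurrent run.
\end{proof}

In the rest of this section we show that a special run of $t[\sigma]$ eventually settles
either at a parallel composition of $t$ or inside the value of one variable. For each
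step of a run we fix one derivation by the transition rules, so that it makes sense to
ask which argument makes the step. Step $i$ is the step from $e_i$ to $e_{i+1}$.

\begin{lem}\label{lem:noexit}
Let $\rho=(e_i)$ be $(z,T)$-special, and let $e_T$ and $e_{T+1}$ both be products with
right factor $f$. If $i\ge T$ and $e_i=g\cdot f$, then step $i$ is not made by $f$, and
$V(e_i)=V(g)$.
\end{lem}
\begin{proof}
By \ref{T1} and Lemma~\ref{lem:seq}(i), the expression $f\cdot z$ is passive. Suppose
that $g\dn$. By Lemma~\ref{lem:seq}(ii), $e_i\cdot z$ has phase $\zero$, and $f$ enables
neither $\sd$ nor a clock action. Hence $f$ does not make step $i$, by \ref{T2}, and $f$
has no probe, by \ref{P2}. If $g$ does not terminate, then $f$ contributes no steps or
probes anyway. So the probes of $e_i$ are the $g\cdot f\probe g'\cdot f$ with
$g\probe g'$. By \ref{P1}, $g'\cdot f$ enables $\scc$ exactly if $g'$ does.
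\end{proof}

\begin{defi}[descendants]
Let $\rho$ be a $(z,T)$-special run with states $e_i$ and labels $\ell_i$. Let $m\ge0$,
let $w$ be an expression, and put $T'=\max(T-m,1)$. A run $\rho'$ with states $e'_i$ and
labels $\ell'_i$ is an \emph{$(m,w)$-descendant} of $\rho$ (with respect to $T$) if the
following hold.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} For all $i\ge T'$ we have $\ell'_i=\ell_{i+m}$,
  $e'_i\cdot w\sim e_{i+m}$, and $V(e'_i)=V(e_{i+m})$.
\item\label{D2} If $T=1$, then for every transition $e'_0\step{\ell}g$ there is a
  transition $e_m\step{\ell}\tilde g$ with $\tilde g\sim g\cdot w$.
\end{enumerate}
\end{defi}

Such a descendant is $(w\cdot z,T')$-special and has the same type as $\rho$.
Descendants compose: an $(m_2,w_2)$-descendant $\rho''$ of an $(m_1,w_1)$-descendant
$\rho'$ of $\rho$ is an $(m_1+m_2,\,w_2\cdot w_1)$-descendant of $\rho$. This is clear
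for \ref{D1}. For \ref{D2}, a transition of $e''_0$ is first transferred to $e'_{m_2}$.
From there it is transferred to $e_{m_1+m_2}$, by \ref{D2} if $m_2=0$ and by \ref{D1} if
$m_2\ge1$.

\begin{lem}[one operation]\label{lem:one}
Let $e$ result from applying one operation to arguments $e^j$, and let $\rho=(e_i)$ be a
$(z,T)$-special run of $e$. Let $f$ range over the results of applying the same
operation to arguments $f^j\sim e^j$. One of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $|V(e_i)|\le1$ for all $i\ge T$, and every $f$ has a run that is similar to $\rho$
  and of the same type.
\item For some $j$, some $m\le T$, and some $w$, the run $\rho$ has an
  $(m,w)$-descendant $\rho'$ that is a run of $e^j$. If $m=0$, then step $0$ of $\rho$
  is made by $e^j$. For every $f$ and every run $\rho''$ of $f^j$ similar to $\rho'$,
  there is a run of $f$ that is similar to $\rho$ and has the type of $\rho''$.
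\end{enumerate}
\end{lem}
\begin{proof}
\emph{Sum.} Apart from its first state, $\rho$ is a run of one summand. So (ii) holds
with $m=0$ and $w=1$.

\emph{Product} $e^1\cdot e^2$. Suppose first that $e^2$ never makes a step. Then
$e_i=e'_i\cdot e^2$ for a run $\rho'=(e'_i)$ of $e^1$. By Lemma~\ref{lem:noexit} this is
a $(0,e^2)$-descendant. A run $\rho''$ as in (ii), multiplied by $f^2$, is similar to
$\rho$. It is therefore special, and it has the type of $\rho''$ by
Lemma~\ref{lem:noexit}.

Otherwise let step $m$ be the one made by $e^2$, so that $e_m=g\cdot e^2$ with $g\dn$.
Lemma~\ref{lem:noexit} excludes $m>T$. The run $e^2,e_{m+1},e_{m+2},\dots$ is an
$(m,1)$-descendant. To obtain the run of $f$, follow a path of $f^1$ that is similar to
the first $m$ steps of $e^1$. It ends in a terminating expression, so we can continue
with $\rho''$.

\emph{Star} $e=(e^1)^*$. For $i\ge1$, each $e_i$ is a product with right factor $e$. A
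new iteration begins at step $0$ and at each step made by this factor. By
Lemma~\ref{lem:noexit}, there is a last such step $m$, and $m<T$. Then
$e_{i+m}=e'_i\cdot e$ for all $i\ge1$, where $\rho'=(e'_i)$ is a run of $e^1$. This is an
$(m,e)$-descendant. Here Lemma~\ref{lem:noexit} gives the equality of verdicts, and
\ref{D2} holds because $e_m$ can begin a new iteration. To obtain the run of $f$,
replace each completed iteration by a similar path of $f^1$, and the last iteration by
$\rho''$. The type is that of $\rho''$, again by Lemma~\ref{lem:noexit}.

\emph{Interleaving and left merge.} The run $\rho$ interleaves a path of each argument.
For $i\ge1$ write $e_i$ as the interleaving of $y_i$ and $g_i$, with the two sides named
so that Lemma~\ref{lem:par} applies to $y_T$, $g_T$, and $z$. Interleaving similar paths
of the $f^j$ in the same order always gives a run of $f$ that is similar to $\rho$.

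In case (a) of that lemma, $y_T\sim1$ has neither transitions nor probes. So the
$y$-side makes only some number $m\le T$ of steps. The path $\rho'$ of the other side is
a run, and it satisfies \ref{D1} with $w=1$. For \ref{D2}, let $T=1$. If $m=1$, then
$e_1$ is the interleaving of $y_1$ and $e'_0$. If $m=0$, then step $0$ is made by $e'_0$,
and $e_0$ is an interleaving of $y_1$ and $e'_0$ or equals $e'_0\lm y_1$. In each case
$e_m$ has the required transitions. If we use $\rho''$ for the $g$-side of the run of
$f$, then the $y$-side again becomes bisimilar to $1$, so this run has the type of
$\rho''$. Thus (ii) holds.

In case (b), let $i\ge T$. A tour has no $\scc$-steps, so $g_i$ does not enable $\sd$
and has no probe. By \ref{P2}, no probe of $y_i$ leads to an expression that enables
$\scc$. With \ref{P3} we obtain
\[
  V(e_i)=\begin{cases}
    \emptyset & \text{if $y_i$ does not enable $\sd$,}\\
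    \{\yes\} & \text{if $y_i$ enables $\sd$ and $g_i$ enables $\scc$,}\\
    \{\no\} & \text{otherwise.}
  \end{cases}
\]
Both (b) and this formula are invariant under replacing the two sides by bisimilar ones.
So (i) holds.
\end{proof}

We write $\sigma'\sim\sigma$ if $\sigma'(x)\sim\sigma(x)$ for all variables $x$.

\begin{lem}[localization]\label{lem:local}
Let $\rho=(e_i)$ be a $(z,T)$-special run of $t[\sigma]$. One of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $|V(e_i)|\le1$ for almost all $i$. For every $\sigma'\sim\sigma$, the expression
  $t[\sigma']$ has a run that is similar to $\rho$ and of the same type.
\item For some variable $x$ of $t$, the run $\rho$ has an $(m,w)$-descendant $\rho'$
  that is a run of $\sigma(x)$. If $t$ is guarded, then $m\ge1$. If $T=1$, then
  $m\le|t|$. For every $\sigma'\sim\sigma$ and every run $\rho''$ of $\sigma'(x)$ similar
  to $\rho'$, the expression $t[\sigma']$ has a run that is similar to $\rho$ and has the
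  type of $\rho''$.
\end{enumerate}
In particular, every special run $(e_i)$ satisfies $|V(e_i)|\le1$ for almost all $i$.
\end{lem}
\begin{proof}
We use induction on $t$. Constants have no runs. For a variable, (B) holds with $m=0$
and $w=1$. Otherwise apply Lemma~\ref{lem:one}. Its case (i) gives (A). Its case (ii)
gives an $(m_1,w_1)$-descendant in $t_j[\sigma]$, for an immediate subterm $t_j$, and we
apply the induction hypothesis to that. If it yields (A), then (A) for $t$ follows from
\ref{D1} and the last clause of (ii). If it yields (B), with an $(m_2,w_2)$-descendant,
then we compose the descendants and the two constructions of runs.

It remains to check the bounds on $m=m_1+m_2$. If $T=1$, then $m_1\le1$ and
$m_2\le|t_j|$, so $m\le|t|$. If $t$ is guarded and $m_1=0$, then $t_j[\sigma]$ makes the
first step of $t[\sigma]$. By the definition of guardedness, $t_j$ is then guarded, so
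$m_2\ge1$.

For the final claim, take for $t$ the expression $e_0$. It has no variables, so (A)
holds.
\end{proof}

\section{From derivations to concurrent runs}\label{sec:invariant}

We now show that $\equiv$ is preserved by contexts, by small sound axioms, and by
fixed-point rules with few unknowns.

\begin{lem}\label{lem:cong}
The relation $\equiv$ is a congruence.
\end{lem}
\begin{proof}
Let $\sigma(x)\equiv\sigma'(x)$ for all $x$, and let $\rho$ be a special concurrent run
of $t[\sigma]$. In case (A) of Lemma~\ref{lem:local}, $t[\sigma']$ has a similar
concurrent run. In case (B), the descendant is a special concurrent run of some
$\sigma(x)$. So $\sigma'(x)$ has a similar concurrent run, and (B) gives the required
run of $t[\sigma']$. The other direction is symmetric.
\end{proof}

For the axioms, we simulate probes by ordinary transitions. This can be done only inside
the values of the variables. It suffices, because a small term has fewer
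$\sd$-transitions of its own than mode $\top$ requires.

\begin{lem}\label{lem:axioms}
Let $t=t'$ be a sound axiom that does not contain $\sd$, or whose size $s$ satisfies
$2^s<N$. Then $t[\sigma]\equiv t'[\sigma]$ for each of its instances.
\end{lem}
\begin{proof}
Choose an action $\sh$ that occurs neither in the instance nor in $\B$. Obtain
$\hat\sigma$ from $\sigma$ by replacing each $\sd$ with $\sd+\sh\cdot0$. This does not
affect termination, so $\hat\sigma$ meets the side conditions. By soundness,
$t[\hat\sigma]\sim t'[\hat\sigma]$.

Call an expression $g$ \emph{marked} if $\sh$ occurs in it only within subexpressions
$\sd+\sh\cdot0$. Let $g^\circ$ result from replacing these with $\sd$. So $t[\hat\sigma]$
is marked and $t[\hat\sigma]^\circ=t[\sigma]$, and likewise for $t'$. By induction on a
marked expression $g$ we have:
\begin{enumerate}[label=(\alph*)]
\item $g\dn$ if and only if $g^\circ\dn$. For $\ell\ne\sh$, the $\ell$-successors of $g$
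  are marked, and $(\cdot)^\circ$ maps them onto the $\ell$-successors of $g^\circ$.
\item If $g\step{\sh}g'$, then $g'$ does not terminate, and $g^\circ\probe g''$ for some
  $g''$ that enables $\scc$ exactly if $g'$ does.
\end{enumerate}
By (a), bisimilar marked expressions have bisimilar images under $(\cdot)^\circ$. We also
claim the following, for every term $t_0$ without $\sh$ whose variables occur in the
axiom.
\begin{enumerate}[label=(\alph*),start=3]
\item Let $g$ be reachable from $t_0[\hat\sigma]$ without $\sh$-steps, and suppose that
  $g$ does not enable $\sh$. Then $g$ has at most $2^{|t_0|}$ successors under $\sd$. It
  has none if $\sd$ does not occur in $t_0$.
\end{enumerate}
We prove (c) by induction on $t_0$. If $t_0$ is a variable, then every $\sd$ in $g$ stands
in a subexpression $\sd+\sh\cdot0$. So $g$ enables $\sh$ if it enables $\sd$. Constants are
immediate. Otherwise the transitions of $g$ are induced by the transitions of at most two
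expressions, each reachable without $\sh$-steps from the $\hat\sigma$-instance of an
immediate subterm of $t_0$. (For a star, these are the current iteration and, if it
terminates, a new one.) Neither of them enables $\sh$, since $g$ does not. So the bound is
$2\cdot2^{|t_0|-1}$, or zero if $\sd$ does not occur in $t_0$.

Now let $\rho=(e_i)$ be a $(z,T)$-special concurrent run of $t[\sigma]$. By (a), it is the
image of a run $(g_i)$ of $t[\hat\sigma]$ without $\sh$-steps. Take a similar run $(g'_i)$
of $t'[\hat\sigma]$. Its image $\rho'$ is a run of $t'[\sigma]$ that is similar to $\rho$.

By the last claim of Lemma~\ref{lem:local}, $V(e_i)=\{\yes\}$ for infinitely many $i\ge T$.
Consider such an $i$. By \ref{P2}, $e_i$ enables $\sd$, so $e_i\cdot z$ has mode $\top$. Hence
$e_i\cdot z$ has $N$ pairwise non-bisimilar $\sd$-successors. By Lemma~\ref{lem:seq}(ii),
these transitions are made by $e_i$. So $g_i$ has at least $N$ successors under $\sd$, and (c)
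shows that $g_i$ enables $\sh$. By (b) and $V(e_i)=\{\yes\}$, the expression $g_i$ can perform
$\sh$ followed by $\scc$. So can $g'_i\sim g_i$, and (b) gives $\yes\in V((g'_i)^\circ)$. Thus
$\rho'$ is concurrent. The other direction is symmetric.
\end{proof}

\begin{lem}\label{lem:rsp}
If $n<(M+1)^p-1$, then $\equiv$ is closed under $\RSP_n$.
\end{lem}
\begin{proof}
Let $t_1,\dots,t_{n'}$ be guarded, with $n'\le n$. Assume that $e_j\equiv t_j(\vec e\,)$ and
$f_j\equiv t_j(\vec f\,)$ for all $j$. By Lemma~\ref{lem:sound}, $e_j\sim f_j$. Call a special
concurrent run of $e_j$ \emph{bad} (for $j$) if $f_j$ has no similar concurrent run. By
symmetry it suffices to show that there are no bad runs.

\emph{Step 1: a bad run yields another.} Let $\rho$ be a bad run of $e_j$ that is
$(z,T)$-special. Since $e_j\equiv t_j(\vec e\,)$, there is a similar concurrent run
$\tilde\rho$ of $t_j(\vec e\,)$. Since $f_j\equiv t_j(\vec f\,)$ and $\rho$ is bad, no
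concurrent run of $t_j(\vec f\,)$ is similar to $\tilde\rho$. So Lemma~\ref{lem:local} applies
to $\tilde\rho$ in case (B). It gives an $(m,w)$-descendant of $\tilde\rho$, with $m\ge1$, that
is a run of some $e_{j'}$. This descendant is special and concurrent, and it is bad by the
last clause of (B).

\emph{Step 2: the resulting sequence.} Suppose that there is a bad run $\rho_0$. Iterating
Step~1 gives bad runs $\rho_\nu$ of $e_{j_\nu}$, for all $\nu\ge0$, that are
$(z_\nu,T_\nu)$-special, where
\[
  z_{\nu+1}=w_\nu\cdot z_\nu,\qquad T_{\nu+1}=\max(T_\nu-m_\nu,1),\qquad m_\nu\ge1 .
\]
Let $(v_i)_{i\ge T_0}$ be the tour of $\rho_0$, and put $S_\nu=m_0+\dots+m_{\nu-1}$. By \ref{D1}
and induction on $\nu$, for $i\ge T_\nu$ the product of state $i$ of $\rho_\nu$ with $z_\nu$ is
bisimilar to $v_{i+S_\nu}$.

For all large $\nu$ we have $T_{\nu-1}=T_\nu=1$. For these $\nu$, Lemma~\ref{lem:local} gives
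$S_\nu-S_{\nu-1}\le\max_j|t_j|$, and \ref{D2} gives
\begin{equation}\label{eq:cover}
  e_{j_\nu}\step{\ell}g
  \quad\Longrightarrow\quad
  v_{S_\nu}\step{\ell}v\ \text{ for some vertex } v\sim g\cdot z_\nu .
\end{equation}

\emph{Step 3: each unknown serves one phase.} Let $\mu$ and $\nu$ be large, with $j_\mu=j_\nu$.
We claim that $v_{S_\mu}$ and $v_{S_\nu}$ have the same phase. Let $e_{j_\nu}\step{\ell}g$ be
step $0$ of $\rho_\nu$. Since $T_\nu=1$, the expression $g\cdot z_\nu$ is inner. So
\eqref{eq:cover} shows that $\ell\ne\scc$. Then \eqref{eq:cover} for $\mu$ shows that
$g\cdot z_\mu$ is inner too. Both $z_\mu$ and $z_\nu$ are passive. By Lemma~\ref{lem:seq}(iii),
the two products have the same phase. So $v_{S_\mu}$ and $v_{S_\nu}$ have $\ell$-transitions
into the same phase. The label and the target phase of a transition between inner vertices
determine its source phase. This proves the claim.

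\emph{Step 4: counting.} By Step~3, at most $n$ phases occur among the vertices $v_{S_\nu}$ with
$\nu$ large. On the other hand, the numbers $S_\nu$ increase with bounded gaps. By \ref{T4},
each of the $(M+1)^p-1$ non-zero phases therefore occurs among these vertices. This
contradicts the bound on $n$.
\end{proof}

We can now combine these statements into our main result.

\begin{thm}\label{thm:main}
Let $\E$ be a set of sound axioms, each of which has size at most $s$ or does not contain
$\sd$. Let $N>2^s$ and $p,M\ge1$. Then $L\sim R$, but $L=R$ is not derivable in $\E+\RSP_n$
for any $n<(M+1)^p-1$.
\end{thm}
\begin{proof}
We have $L\sim R$ by Lemma~\ref{lem:valid}. By Lemmas~\ref{lem:cong}, \ref{lem:axioms},
and~\ref{lem:rsp}, every derivable equation $e=f$ satisfies $e\equiv f$. But $L\not\equiv R$ by
Lemma~\ref{lem:separate}.
\end{proof}

\begin{cor}\label{cor:main}
Let $\E$ consist of any finite set of sound axiom schemes, together with all sound axioms
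without action constants.
\begin{enumerate}[label=(\roman*)]
\item For every $n$, the system $\E+\RSP_n$ is incomplete, already for equations over six fixed
  actions. In particular, $\Mil$ has no complete extension to interleaving by finitely many
  sound axiom schemes.
\item For every $p\ge1$ there is a valid equation of size $O(p)$ that is not derivable in
  $\E+\RSP_n$ for any $n<2^p-1$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $s$ bound the sizes of the schemes and of the axioms of $\Mil^-$, and fix $N>2^s$. For (i)
take $p=1$ and $M=n+1$, and recall that $\RSP^*$ is derivable in $\Mil^-+\RSP_1$. For (ii) take
$M=1$.
\end{proof}

By Proposition~\ref{prop:upper}, the bound in (ii) is optimal up to the constant in the exponent
whenever $\E$ contains $\E_0$. It also follows that infinitely many of the systems
$\E_0+\RSP_n$ have different sets of theorems.

\begin{rem}[coinductive proofs]\label{rem:coind}
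A coinductive proof in the sense of \cite{Gra23} is a finite process graph with two provable
solutions. The system \eqref{eq:linear} with its two solutions is such a proof, so unrestricted
coinductive proofs over $\E_0$ are complete for expressions with interleaving. In
\cite[Section~6]{Gra23}, coinductive proofs whose graphs satisfy LLEE are transformed into
derivations that use $\Mil^-$ and $\RSP^*$. That transformation does not inspect the values of
the solutions, so it also applies to our syntax. By Corollary~\ref{cor:main}, LLEE-witnessed
coinductive proofs are therefore incomplete for interleaving over every finite set of sound
schemes.
\end{rem}

\section{Summary and Conclusion}

We asked whether Milner's style of axiomatization extends from sequential regular expressions to
regular expressions with interleaving. We obtained the following answers.
\begin{enumerate}[label=(\arabic*)]
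\item Finitely many sound axiom schemes and uniqueness of solutions for boundedly many unknowns
  are never complete, even with the left merge and with arbitrary guarded contexts
  (Corollary~\ref{cor:main}(i)). For star expressions without interleaving, one unknown suffices
  \cite{Gra22}.
\item Over $\E_0$, and over each extension of it by finitely many sound schemes, the number of
  unknowns needed for valid equations of size $k$ is $2^{\Theta(k)}$ in the worst case
  (Proposition~\ref{prop:upper} and Corollary~\ref{cor:main}(ii)).
\item The obstruction depends on the signature. Auxiliary operators that select and rename a first
  step restore completeness with one unknown (Proposition~\ref{prop:aux}).
\end{enumerate}

Our theorem concerns equational axioms and unique fixed-point rules. It does not exclude a finite
complete system that uses conditional rules of another kind, such as cancellation laws. Soundness
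of the axioms is understood over an infinite set of actions, so axioms that are valid only because
the alphabet is finite are not covered. Finally, the process $Q$ uses the constant $1$ in an
essential way, and we leave open whether the theorem holds for the $1$-free expressions of
\cite{BBP94,GF20} with interleaving.

\end{document}
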